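\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\C{{\mathbf C}}
\def\Gm{{\mathbf G}_m}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\U{\mathrm{U}}
\def\M{\mathrm{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Endomorphism fields in positive characteristic]
{Endomorphism fields and monodromy groups of abelian varieties
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $g$, we determine the least common
multiple of the degrees of the endomorphism fields of
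$g$-dimensional abelian varieties in characteristic $p$.
The same number is the least common multiple of the numbers of
connected components of their $\ell$-adic monodromy groups.
The corresponding problem over number fields was solved by
Guralnick and Kedlaya.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an abelian variety of dimension $g \ge 1$ over a field
$F$. The geometric endomorphisms of $X$ have a smallest field of
definition $F_X$, which is a finite Galois extension of $F$.
For a prime $r$, let $v_r$ be the $r$-adic valuation, and put
$$s(n,r) = \sum_{j \ge 0}
\left\lfloor \frac{n}{r^j(r-1)} \right\rfloor,
\qquad J(n) = \prod_r r^{s(n,r)}.$$
Using the method of Minkowski \cite{Mink}, Silverberg \cite{Sil}
showed that $[F_X:F]$ divides $2J(2g)$. Her argument works in every
characteristic. Guralnick and Kedlaya \cite{GK} found the exact
least common multiple of these degrees when $F$ runs over the number
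fields, and R\'emond \cite{Remond} found the largest degree in
characteristic zero. The bound of \cite{GK} fails in characteristic
$p$, already for elliptic curves. To our knowledge, the sharp bound
in that case has not been determined before.

We prove that when $F$ runs over the fields of characteristic $p$,
the least common multiple of the degrees $[F_X:F]$ is
$\prod_r r^{a_r}$, where
$$a_2 = 2g + v_2(g!) +
\begin{cases}
g & \text{if } p = 2,\\
0 & \text{if } p \equiv 3 \pmod 4,\\
-\min\{2, \lceil g/2 \rceil\} & \text{if } p \equiv 5 \pmod 8,\\
-\min\{2, g\} & \text{if } p \equiv 1 \pmod 8,
\end{cases}$$
and where for odd $r$
$$a_r =
\begin{cases}
\max\{0, s(2g,r)-1\} &
  \text{if $r$ is a Fermat prime dividing $p-1$},\\
s(2g,r) & \text{otherwise.}
\end{cases}$$
In characteristic $2$ this is the full Minkowski number $J(2g)$.
For infinitely many $p$ it is half of the bound for number fields.
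When $F$ is finitely generated, $\Gal(F_X/F)$ is a quotient of the
component group $\Phi_X$ of the $\ell$-adic monodromy group of $X$,
and we prove the upper bound for $\#\Phi_X$ itself.

In \S\ref{linalg} and \S\ref{reductive} we bound the component
groups of certain reductive subgroups of symplectic groups. The idea
of improving Minkowski's bound by means of torsion in the identity
component, and the resulting special role of the Fermat primes, are
due to Guralnick and Kedlaya. Here we work over an infinite totally
ramified extension of $\Q_\ell$. Over that field a Sylow subgroup of
the component group lifts to a finite group that commutes with a
large torus.

In \S\ref{ss} we treat the supersingular part of $X$, which has no
counterpart in characteristic zero. The dependence on $p$ enters
through Schur indices at $p$. The upper bound is proved in
\S\ref{bounds}. In \S\ref{sharp} we show that it is attained, prime
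by prime, over rational function fields. As in \cite{GK}, the
examples are twists by wreath products. The result stated above is
Corollary \ref{maincor}.

\section{Notation and preliminaries}
\label{prelim}

From now on $F$ has characteristic $p > 0$, and $F^s$ is a separable
closure. Put $\eta = 1$ if $F$ contains $\F_{p^2}$, and $\eta = 0$
otherwise. The letters $r$ and $\ell$ denote primes, with
$\ell \ne p$ and $\ell \ne r$. A Fermat prime is an odd prime $r$
for which $r-1$ is a power of $2$. For a finite group $Q$ we write
$v_r(Q)$ for $v_r(\#Q)$. For an algebraic group $H$ we write $H^0$
for the identity component, and $\pi_0(H) = H/H^0$.

If $k = \lfloor n/(r-1) \rfloor$, then $s(n,r) = k + v_r(k!)$. Put
$$b(n) = 2n + v_2(n!).$$
The functions $s(\cdot,r)$ and $b$ are non-decreasing and
superadditive.

Call $\ell$ {\em suitable for $r$} if either $r$ is odd and $\ell$
is a primitive root modulo $r^2$, or $r = 2$ and
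$\ell \equiv 5 \pmod 8$. In the first case
$v_r(\ell^{(r-1)u}-1) = 1 + v_r(u)$, and so
\begin{equation}
\label{oddorder}
v_r(\GL_n(\F_\ell)) = s(n,r).
\end{equation}
In the second case $v_2(\ell^u-1) = 2 + v_2(u)$ and
$v_2(\ell^u+1) = 1$, and so
\begin{equation}
\label{evenorder}
v_2(\GL_n(\F_\ell)) = b(n), \qquad
v_2(\Sp_{2n}(\F_\ell)) = b(n) + n = s(2n,2).
\end{equation}

When $F$ is finitely generated, let $\rho_\ell$ be the
representation of $\Gal(F^s/F)$ on the rational Tate module
$V_\ell(X)$, and let $G_\ell$ be the Zariski closure of its image.
Fix a polarization of $X$. It gives a non-degenerate alternating form
on $V_\ell(X)$, which $\rho_\ell$ multiplies by the cyclotomic
character.

\begin{thm}[Tate, Zarhin, Mori]
\label{tate}
If $F$ is finitely generated, then $G_\ell^0$ is reductive, and for
every abelian variety $Y$ over $F$,
$$\Hom_F(Y,X) \otimes \Q_\ell =
\Hom_{\Gal(F^s/F)}(V_\ell(Y),V_\ell(X)).$$
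\end{thm}

\begin{proof}
See \cite{Tate}, \cite{Zarhin}, and Chapter XII of \cite{MB}.
\end{proof}

\begin{thm}[Serre]
\label{serre}
If $F$ is finitely generated, then the kernel of the surjection
$\Gal(F^s/F) \to \pi_0(G_\ell)$ does not depend on $\ell$.
\end{thm}

\begin{proof}
See Proposition 6.14 of \cite{LP}.
\end{proof}

We may therefore write $\Phi_X = \pi_0(G_\ell)$.

\begin{prop}
\label{basic}
Let $F$ be finitely generated.
\begin{enumerate}
\item[(i)] $[F_X:F]$ divides $\#\Phi_X$.
\item[(ii)] $G_\ell$ contains the group $\Gm$ of scalars.
\item[(iii)] The connected center of $G_\ell^0$ is central in
$G_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
These facts are well known. An open subgroup of $\Gal(F^s/F)$
commutes with all geometric endomorphisms of $X$. Hence so does
$G_\ell^0$, and (i) follows.

Extend $X$ to an abelian scheme over a smooth variety with function
field $F$. The Frobenius element at a closed point is semisimple,
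and its eigenvalues $\alpha_i$ all have the same complex absolute
value, which exceeds $1$. Every relation $\prod \alpha_i^{n_i} = 1$
therefore has $\sum n_i = 0$. So the algebraic group generated by
this element contains the scalars, which proves (ii).

Let $G'$ be the Zariski closure of
$\rho_\ell(\Gal(F^s/F\bar\F_p))$. It is normal in $G_\ell$, with
commutative quotient. In particular $G'^0$ is reductive, and so it
is semisimple by Grothendieck's theorem (1.3.8 and 1.3.9 of
\cite{WeilII}). If $Z$ is the connected center of $G_\ell^0$, then
$Z \cap G'$ is finite. For $x \in G_\ell$, the map
$z \mapsto xzx^{-1}z^{-1}$ sends the connected group $Z$ into
$Z \cap G'$, so it is trivial.
\end{proof}

\begin{thm}[Roquette]
\label{roquette}
Let $\theta$ be an irreducible complex character of a finite
$r$-group $Q$. Then $\theta$ is induced from an irreducible
character $\theta'$ of a subgroup $Q'$, such that
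$\Q(\theta') = \Q(\theta)$ and such that $R = Q'/\ker(\theta')$ is
either cyclic or a dihedral, semidihedral or generalized quaternion
$2$-group.
\end{thm}

\begin{proof}
See \cite{Roquette} and \cite{Ford}.
\end{proof}

If $R$ is non-cyclic of order $2^a$, then $a \ge 3$,
$\theta'(1) = 2$, and $\Q(\theta')$ is a subfield of degree
$2^{a-3}$ of the field of $2^{a-1}$-th roots of unity.

\section{Linear algebra}
\label{linalg}

Fix a lift $\sigma \in \Gal(\bar\Q_\ell/\Q_\ell)$ of the Frobenius
automorphism of $\bar\F_\ell$, and let $\Omega$ be its fixed field.
Then $\Omega$ is a union of totally ramified extensions of
$\Q_\ell$, and its absolute Galois group is $\hat\Z$, generated by
$\sigma$. The extension $\Omega_e$ of $\Omega$ of degree $e$ is the
compositum of $\Omega$ with the unramified extension of $\Q_\ell$ of
degree $e$.

The next lemma is standard. Over $\Q_\ell$, its symplectic case is
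contained in Proposition 3.3 of \cite{SZ}.

\begin{lem}
\label{reduce}
Let $Q$ be a finite group of order prime to $\ell$. Assume $Q$ lies
in $\GL_d(\Omega_e)$, in $\Sp_{2d}(\Omega)$, or in the unitary group
of a non-degenerate hermitian form of rank $d$ for
$\Omega_{2e}/\Omega_e$. Then $Q$ embeds in $\GL_d(\F_{\ell^e})$, in
$\Sp_{2d}(\F_\ell)$, or in the finite unitary group
$\U_d(\F_{\ell^e})$, respectively.
\end{lem}

\begin{proof}
We may replace $\Omega$ by a subfield that is finite over $\Q_\ell$.
Let $\varpi$ be a uniformizer of this subfield. The group $Q$
stabilizes a lattice $\Lambda$, and acts faithfully on the
semisimplification of $\Lambda/\varpi\Lambda$. This settles the first
case.

In the other cases, choose $\Lambda$ maximal among the $Q$-stable
lattices contained in their dual $\Lambda^\vee$. Let $j \ge 0$ be
minimal with $\varpi^j\Lambda^\vee \subseteq \Lambda$. If $j \ge 2$,
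then the form is integral on the larger lattice
$\Lambda + \varpi^{j-1}\Lambda^\vee$. Hence
$\varpi\Lambda^\vee \subseteq \Lambda \subseteq \Lambda^\vee$.
The form induces a non-degenerate form on
$\Lambda/\varpi\Lambda^\vee$, and $\varpi$ times the form induces one
on $\Lambda^\vee/\Lambda$. The group $Q$ acts faithfully on the
orthogonal sum of these two spaces.
\end{proof}

For a torus $T$ over $\Omega$, let $T_r$ be the group of elements of
$r$-power order in $T(\Omega)$. Let $f_T \in \Z[x]$ be the
characteristic polynomial of $\sigma$ on the character group of $T$.

\begin{lem}
\label{torus}
The group $T_r$ is finite, $v_r(T_r) = v_r(f_T(\ell))$, and
$T(\Omega)/T_r$ is uniquely $r$-divisible.
\end{lem}

\begin{proof}
Let $L$ be the cocharacter group of $T$. The $r$-power torsion of
$T(\bar\Q_\ell)$ is isomorphic to $L \otimes \Q_r/\Z_r$, with
$\sigma$ acting as $\ell\sigma_L$. Since $\sigma_L$ has finite
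order, $\det(\ell\sigma_L - 1) = \pm f_T(\ell) \ne 0$. This gives
the first two assertions.

The group $T(\Omega)/T_r$ has no $r$-torsion, so there are injections
$$T_r/T_r^{\,r} \hookrightarrow T(\Omega)/T(\Omega)^r
\hookrightarrow H^1(\Omega,T[r]).$$
Because the Galois group is $\hat\Z$, both outer groups have order
$\#T[r](\Omega)$. So the first injection is bijective, and
$T(\Omega)/T_r$ is $r$-divisible.
\end{proof}

\begin{defn}
Let $r$ be $2$ or a Fermat prime. Put $c(0,r) = 0$, and for
$n \ge 1$ put
$$c(n,2) = b(n) - 2, \qquad
c(n,r) = \max\{0, s(2n,r)-1\} \quad (r \ne 2).$$
\end{defn}

The functions $c(\cdot,r)$ are also non-decreasing and superadditive.

\begin{prop}
\label{commute}
Let $r$ be $2$ or a Fermat prime, and let $\ell$ be suitable for
$r$. Let $V$ be a symplectic space of dimension $2n$ over $\Omega$,
and let $S \subseteq \Sp(V)$ be a torus with $V^S = 0$. If $Q$ is a
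finite $r$-subgroup of $\Sp(V)(\Omega)$ that commutes with $S$, then
$$v_r(Q) \le c(n,r) + v_r(S_r).$$
If $r = 2$, then also $v_2(Q) \le b(n)$.
\end{prop}

\begin{proof}
We may assume $n \ge 1$. The group generated by $\sigma$ and $-1$
permutes the weights of $S$ on $V$. Let $O$ be an orbit, and let
$\chi \in O$. Let $d$ be the dimension of the weight space $V_\chi$.
Let $e \ge 1$ be minimal with $\sigma^e\chi = \epsilon\chi$ for a
sign $\epsilon$, and put
$$q = \epsilon\ell^e, \qquad \nu(O) = \sum_{i=1}^d v_r(q^i-1).$$
Since $\chi \ne 0$, the orbit has $2e$ elements. So $\sum_O de = n$.

If $\epsilon = 1$, then $V_\chi$ is defined over $\Omega_e$. If
$\epsilon = -1$, then $V_\chi$ is defined over $\Omega_{2e}$, and
$Q$ preserves the non-degenerate skew-hermitian form
$\langle x,\sigma^e y\rangle$ on it. A scalar multiple of this form
is hermitian. By Lemma \ref{reduce}, the image of $Q$ in
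$\GL(V_\chi)$ embeds in $\GL_d(\F_{\ell^e})$ or in
$\U_d(\F_{\ell^e})$. In either case the order of this finite group
is $\prod_{i=1}^d |q^i-1|$ times a power of $\ell$. An element of
$Q$ that is trivial on $V_\chi$ is trivial on all the weight spaces
in $O$. Therefore
$$v_r(Q) \le \sum_O \nu(O).$$
If $x^e - \epsilon$ is irreducible over $\Q$, then it divides $f_S$,
and Lemma \ref{torus} gives
\begin{equation}
\label{gain}
v_r(q-1) \le v_r(S_r).
\end{equation}

First let $r = 2$. Then $v_2(q^i-1) \le 2 + v_2(ei)$, so
$$\nu(O) \le 2d + v_2((de)!) = b(de) - 2d(e-1).$$
Summing over $O$ gives $v_2(Q) \le b(n)$, and gives
$v_2(Q) \le b(n)-2$ if some orbit has $e \ge 2$. If an orbit has
$e = 1$, we use \eqref{gain} for the term $i = 1$ and obtain
$\nu(O) \le b(d) - 2 + v_2(S_2)$. Applying this to one orbit
completes the case $r = 2$.

Now let $r$ be a Fermat prime. Let $t$ be the order of $q$ modulo
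$r$, and put $k = \lfloor d/t \rfloor$. Since
$\ell^{2et} \equiv 1 \pmod r$, we have $2et = (r-1)u$ for an integer
$u \ge 1$, and $v_r(q^t-1) = 1 + v_r(u)$. Hence
$$\nu(O) = k(1+v_r(u)) + v_r(k!) \le ku + v_r((ku)!) \le s(2de,r).$$
So $v_r(Q) \le s(2n,r)$. It remains to show that $S_r \ne 1$ when
$v_r(Q) = s(2n,r) > 0$. In that case some orbit has
$\nu(O) = s(2de,r) > 0$. Then $k \ge 1$ and $1 + v_r(u) = u$, which
forces $u = 1$. Thus $et = (r-1)/2$, and
$1 \equiv q^t \equiv -\epsilon^t \pmod r$. So $\epsilon = -1$ and
$t$ is odd. Since $et$ is a power of $2$, we get $t = 1$, and
$x^e + 1$ is irreducible. Now $r$ divides $q-1$, so $S_r \ne 1$ by
\eqref{gain}.
\end{proof}

\section{Component groups of reductive groups}
\label{reductive}

For a connected reductive group with a chosen Borel subgroup and
maximal torus, let $\lambda$ be the sum of the positive coroots. The
element $\lambda(-1)$ is central.

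\begin{lem}
\label{principal}
Let $W$ be a non-trivial irreducible representation of a connected
semisimple group over $\bar\Q_\ell$, and let $W = \bigoplus_i W_i$
be the grading defined by $\lambda$.
\begin{enumerate}
\item[(i)] A highest weight vector has positive degree.
\item[(ii)] $\dim W_0 \le \sum_{i \ne 0} \dim W_i$.
\item[(iii)] If $\lambda(-1)$ acts trivially on $W$, then $W$ has no
non-zero invariant alternating form.
\end{enumerate}
\end{lem}

\begin{proof}
The highest weight $\omega$ is dominant and non-zero, which gives
(i). Let $\delta$ be half the sum of the positive roots. By Weyl's
character formula,
$$\sum_i (\dim W_i)z^i = \prod_{\alpha > 0}
\frac{z^{\langle \omega+\delta,\alpha^\vee\rangle} -
      z^{-\langle \omega+\delta,\alpha^\vee\rangle}}
     {z^{\langle \delta,\alpha^\vee\rangle} -
      z^{-\langle \delta,\alpha^\vee\rangle}}.$$
The left side is a symmetric Laurent polynomial, and it is
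non-constant by (i). So it has a zero in $\C^\times$. The right side
shows that this zero is a root of unity, and the triangle inequality
then gives (ii). For (iii), see Chapter VIII, \S7.5 of
\cite{Bourbaki}.
\end{proof}

\begin{thm}
\label{pi0}
Let $r$ be $2$ or a Fermat prime, and let $\ell$ be suitable for
$r$. Let $V$ be a symplectic space of dimension $2n$ over $\Q_\ell$,
and let $H \subseteq \Sp(V)$ be an algebraic subgroup with $H^0$
reductive. Assume that
\begin{enumerate}
\item[(a)] every geometric component of $H$ has a $\Q_\ell$-point,
\item[(b)] the connected center $Z$ of $H^0$ is central in $H$, and
\item[(c)] $V^{H^0} = 0$.
\end{enumerate}
Then $v_r(\pi_0(H)) \le c(n,r)$.
\end{thm}

\begin{proof}
We may assume $n \ge 1$. Extend scalars to $\Omega$. This field is
perfect of cohomological dimension $1$, so $H^0$ is quasi-split by
Steinberg's theorem (III.2.2 and III.2.3 of \cite{CG}). Choose a
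Borel subgroup of $H^0$ and a maximal torus $T$ in it, both defined
over $\Omega$. Let $N$ be the stabilizer of this pair in
$H(\Omega)$. Any two such pairs are conjugate under $H^0(\Omega)$
(19.2 and 20.9 of \cite{Borel}). So by (a) there is an exact sequence
$$1 \to T(\Omega) \to N \to \pi_0(H) \to 1.$$
By Lemma \ref{torus}, the extension $N/T_r$ of $\pi_0(H)$ has
uniquely $r$-divisible kernel, so it splits over a Sylow
$r$-subgroup of $\pi_0(H)$. Hence $N$ contains a finite $r$-group $P$
with
\begin{equation}
\label{lift}
v_r(\pi_0(H)) = v_r(P) - v_r(T_r).
\end{equation}

The cocharacter $\lambda$ is defined over $\Omega$ and is fixed by
$N$. Let $S \subseteq T$ be the torus generated by $Z$ and the image
of $\lambda$. By (b), $P$ commutes with $S$. Let $V_0 = V^S$, let
$V'$ be its orthogonal complement, and write $\dim V_0 = 2n_0$ and
$\dim V' = 2n'$. By (c), the derived group of $H^0$ has no invariants
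in $V^Z$. Applying Lemma \ref{principal}(ii) to the irreducible
constituents of $V^Z \otimes \bar\Q_\ell$, we obtain $n_0 \le n'$.
In particular $n' \ge 1$.

Let $P_0$ be the kernel of the action of $P$ on $V'$. It acts
faithfully on $V_0$. Apply Proposition \ref{commute} to the actions
of $P/P_0$ and $S$ on $V'$. Since $S_r \subseteq T_r$, equation
\eqref{lift} gives
\begin{equation}
\label{split}
v_r(\pi_0(H)) \le c(n',r) + v_r(P_0).
\end{equation}

Let $r$ be odd. Then $v_r(P_0) \le s(2n_0,r)$, by Lemma \ref{reduce}
and \eqref{oddorder}. If $s(2n_0,r) = 0$ we are done. Otherwise
$s(2n',r) > 0$, and the right side of \eqref{split} is at most
$$s(2n',r) - 1 + s(2n_0,r) \le c(n,r).$$

Let $r = 2$. By \eqref{split}, it is enough to show that
$v_2(P_0) \le b(n_0)$. Work over $\bar\Q_\ell$. An irreducible
$H^0$-submodule of $V^Z$ is generated by a highest weight vector.
This vector lies in $V'$ by Lemma \ref{principal}(i), so it is fixed
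by $P_0$. Since $P_0$ normalizes $H^0$, it follows that $P_0$
stabilizes every $H^0$-submodule of $V^Z$.

Let $V^+$ be the fixed space of $\lambda(-1)$ in $V^Z$. It is a
non-degenerate $H^0$-submodule containing $V_0$. Let $Y$ be a
maximal isotropic $H^0$-submodule of $V^+$, and let $Y^\perp$ be its
orthogonal in $V^+$. By Lemma \ref{principal}(iii), every irreducible
submodule of $Y^\perp/Y$ is isotropic. So $Y^\perp = Y$. Then $Y^S$
is a $P_0$-stable Lagrangian subspace of $V_0$, and it has a
$P_0$-stable Lagrangian complement because $P_0$ is finite.

Thus the centralizer of $P_0$ in $\Sp(V_0)$ has a cocharacter with
weights $\pm 1$. Take a maximal torus of this centralizer that is
defined over $\Omega$. It contains a conjugate of that cocharacter,
so it has no invariants in $V_0$. The last assertion of Proposition
\ref{commute} now gives $v_2(P_0) \le b(n_0)$.
\end{proof}

\section{The supersingular part}
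\label{ss}

Fix an elliptic curve $E$ over $\F_p$ whose Frobenius endomorphism
has square $-p$ (Theorem 4.1 of \cite{Waterhouse}). Its geometric
endomorphism algebra $B$ is the quaternion algebra over $\Q$ ramified
at $p$ and $\infty$. Put
$$\beta(m) =
\begin{cases}
b(m) + m & \text{if } p = 2,\\
b(m) & \text{if } p \equiv 3 \pmod 4,\\
b(m) - \lceil m/2 \rceil & \text{if } p \equiv 5 \pmod 8,\\
b(m) - m & \text{if } p \equiv 1 \pmod 8.
\end{cases}$$

\begin{prop}
\label{quat}
Let $Q$ be a finite $r$-subgroup of $\GL_m(B)$.
\begin{enumerate}
\item[(i)] If $r$ is odd and $p \equiv 1 \pmod r$, then
$v_r(Q) \le s(m,r)$.
\item[(ii)] If $r = 2$ and $p$ is odd, then $v_2(Q) \le \beta(m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $h(m)$ for the asserted bound. In (i), it is
$v_r(\GL_m(\F_\ell))$ for a suitable $\ell$. In the three cases of
(ii), it is the $2$-adic valuation of the order of $\GL_m(\F_5)$, of
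$\GL_m(\F_3)$, and of the group of signed permutation matrices.
Block matrices show that $h$ is non-decreasing and superadditive, and
that
\begin{equation}
\label{wreath}
t\,h(w) + v_r(t!) \le h(tw).
\end{equation}

An isomorphism $B \otimes \C \cong \M_2(\C)$ gives a faithful
representation of $Q$ of dimension $2m$, whose character has rational
values. Let $\theta$ be an irreducible constituent, let $\mu$ be its
multiplicity, and put $K = \Q(\theta)$.

We claim that $\mu$ is even if the places of $K$ above $p$ have odd
local degree. Let $A$ be the simple factor of $\Q[Q]$ attached to
$\theta$, and let $i$ be the index of the central simple $K$-algebra
$A \otimes_\Q B^{\mathrm{op}}$. A simple module over this algebra
contains $\theta$ with multiplicity $2i$, while $B^m$ contains
$\theta$ with multiplicity $2\mu$. So $i$ divides $\mu$. The algebra
$A$ is split above $p$, because $p \nmid \#Q$. An extension of odd
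degree does not split $B \otimes \Q_p$. So $i$ is even, as claimed.

Take $Q'$, $\theta'$ and $R$ as in Theorem \ref{roquette}, and put
$$t = [Q:Q'], \qquad w = \tfrac12\,\mu\,\theta'(1)\,[K:\Q].$$
The number $w$ is an integer, since either $[K:\Q]$ is even or
$K = \Q$. The group $Q/\ker(\theta)$ embeds in $R \wr S_t$. As
$\theta$ runs over the constituents up to Galois conjugacy, $Q$ embeds
in the product of these groups, and $\sum tw = m$. By \eqref{wreath},
it is enough to show that $a \le h(w)$, where $\#R = r^a$.

In (i), $K$ is the field of $r^a$-th roots of unity, and its local
degrees above $p$ are powers of $r$. So if $a \ge 1$, then
$w \ge (r-1)r^{a-1}$ and $h(w) \ge r^{a-1} \ge a$.

In (ii), we always have $h(2^j) \ge 2^{j+1}-1$. This settles the
case $a \le 1$. The other cases are as follows.
\begin{itemize}
\item If $a = 2$, then $K = \Q(\sqrt{-1})$. When
$p \equiv 3 \pmod 4$ we have $h(1) = 2$. Otherwise $p$ splits in $K$,
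so $w \ge 2$.
\item If $a = 3$, then either $R$ is cyclic and $[K:\Q] = 4$, or
$\theta'(1) = 2$ and $K = \Q$. In both cases $w \ge 2$.
\item If $a = 4$ and $R$ is cyclic, then $w \ge 4$. If $a = 4$ and
$R$ is not cyclic, then $K = \Q(\sqrt{\pm 2})$ and $w = 2\mu$. When
$p \equiv 1 \pmod 8$, the prime $p$ splits in $K$, so $w \ge 4$.
Otherwise $h(2) \ge 4$.
\item If $a \ge 5$, then $w \ge 2^{a-3}$, and
$h(w) \ge 2^{a-2}-1 \ge a$. \qedhere
\end{itemize}
\end{proof}

For the rest of this section, let $F$ be finitely generated. Put
$V = V_\ell(X)$ and $H = G_\ell \cap \Sp(V)$. By Proposition
\ref{basic}(ii), $G_\ell = \Gm H$ and $G_\ell^0 = \Gm H^0$. So $H^0$
is reductive, and
\begin{equation}
\label{phi}
\Phi_X = H/\{\pm 1\}H^0.
\end{equation}
The subspace $V^{H^0}$ is non-degenerate. Let $2m$ be its dimension,
and let $V_1$ be its orthogonal complement. Let $\Delta$ be the image
of $H$ in $\Sp(V^{H^0})$, which is finite, and let $H_1$ be the image
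of $H$ in $\Sp(V_1)$.

\begin{prop}
\label{structure}
Assume that $\eta = 1$ or that $p$ is a square in $\Q_\ell$.
\begin{enumerate}
\item[(i)] All points of $\Delta$ are defined over $\Q_\ell$, and
$H_1$ satisfies conditions (a), (b), (c) of Theorem \ref{pi0}.
\item[(ii)] The right $B$-module
$L = \Hom(E_{F^s},X_{F^s}) \otimes \Q$ has rank $m$. A subgroup of
$\Delta$ of index dividing $2^{1-\eta}$ embeds in $\GL_m(B)$.
\item[(iii)] If $m = 0$, then $\#\Phi_X$ divides $\#\pi_0(H_1)$. If
$m > 0$, then $2\,\#\Phi_X$ divides $\#\Delta \cdot \#\pi_0(H_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\psi : \Gal(F^s/F) \to \Z_\ell^\times$ through the action on
$\bar\F_p$. If $\eta = 1$, send the Frobenius of $\F_{p^2}$ to $p$.
If $\eta = 0$, send the Frobenius of $\F_p$ to a square root of $p$.
Then $\psi^2$ is the cyclotomic character, so
$\rho' = \rho_\ell \otimes \psi^{-1}$ takes values in $H(\Q_\ell)$.
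Its image is Zariski dense in $H/\{\pm 1\} = G_\ell/\Gm$. Hence the
elements $\pm\rho'(\tau)$ are Zariski dense in $H$. Together with
Proposition \ref{basic}(iii), this gives (i).

The group $\Gal(F^s/F\F_{p^2})$ acts on $V_\ell(E)$ by the scalars
$\pm\psi$. So it acts trivially on $B$, and $B$-linearly on $L$. A
sufficiently small open subgroup acts trivially on $L$, acts on
$V_\ell(E)$ by $\psi$, and has Zariski dense image in $H^0$ under
$\rho'$. By Theorem \ref{tate},
$$L \otimes \Q_\ell = \Hom(V_\ell(E),V^{H^0}).$$
So $L$ has rank $m$. Since $B \otimes \Q_\ell = \End(V_\ell(E))$,
evaluation is a Galois-equivariant isomorphism
$L \otimes_B V_\ell(E) \to V^{H^0}$. For
$\tau \in \Gal(F^s/F\F_{p^2})$, the elements $\pm\rho'(\tau)$
therefore act on $V^{H^0}$ through $\Aut_B(L) \cong \GL_m(B)$. This
gives (ii).

Since $H^0$ acts trivially on $V^{H^0}$ and maps onto $H_1^0$, the
map $\pi_0(H) \to \Delta \times \pi_0(H_1)$ is injective. If $m > 0$,
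then $-1 \notin H^0$. Now (iii) follows from \eqref{phi}.
\end{proof}

\section{Bounds on the order of $\Phi_X$}
\label{bounds}

Put $N_\eta(g,p) = \prod_r r^{a_r}$, where
$$a_r =
\begin{cases}
\max\{b(g)-2,\ \beta(g)-\eta\} & \text{if } r = 2,\\
c(g,r) & \text{if $r$ is a Fermat prime dividing $p-1$},\\
s(2g,r) & \text{otherwise.}
\end{cases}$$
For $\eta = 0$ these are the exponents of the introduction. Note that
$N_1(g,p)$ divides $N_0(g,p)$.

\begin{lem}
\label{mink}
If $F$ is finitely generated, then $\#\Phi_X$ divides $J(2g)$.
\end{lem}

\begin{proof}
Let $\ell$ be suitable for $r$, and let $P$ be a Sylow $r$-subgroup
of the compact group $\Z_\ell^\times\rho_\ell(\Gal(F^s/F))$. Then $P$
is finite, and it maps onto a Sylow $r$-subgroup of $\Phi_X$. For odd
$r$, use Lemma \ref{reduce} and \eqref{oddorder}.

Let $r = 2$. The roots of unity of $2$-power order in $\Q_\ell$ form
a group of order $4$. So $P \cap \Sp(V_\ell(X))$ has index at most
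$4$ in $P$, and $v_2(P) \le s(2g,2) + 2$ by Lemma \ref{reduce} and
\eqref{evenorder}. Moreover $P$ contains four scalars, and these lie
in $G_\ell^0$.
\end{proof}

\begin{thm}
\label{upper}
For every field $F$ of characteristic $p$, the degree $[F_X:F]$
divides $N_\eta(g,p)$. If $F$ is finitely generated, then $\#\Phi_X$
divides $N_\eta(g,p)$.
\end{thm}

\begin{proof}
The variety $X$ descends to a finitely generated subfield with the
same value of $\eta$, and $[F_X:F]$ divides the corresponding degree
over that subfield. By Proposition \ref{basic}(i), it is enough to
prove the second assertion. By Theorem \ref{serre}, we may choose
$\ell$ separately for each $r$. Lemma \ref{mink} leaves two cases.

Let $r$ be a Fermat prime dividing $p-1$. Replacing $F$ by
$F\F_{p^2}$ does not change $v_r(\Phi_X)$, so we may assume
$\eta = 1$. Take $\ell$ suitable for $r$. By Propositions
\ref{structure} and \ref{quat}(i) and Theorem \ref{pi0},
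$$v_r(\Phi_X) \le s(m,r) + c(g-m,r).$$
Since $s(2m,r) \ge 2s(m,r)$, we have $s(m,r) \le c(m,r)$. Hence
$v_r(\Phi_X) \le c(g,r)$.

Let $r = 2$. If $p = 2$ and $\eta = 0$, then $a_2 = s(2g,2)$ and
Lemma \ref{mink} applies. Otherwise choose $\ell \equiv 5 \pmod 8$,
and when $p$ is odd require also that $\ell \equiv 1 \pmod p$. In the
latter case $p$ is a square in $\Q_\ell$, by quadratic reciprocity.
So Proposition \ref{structure} applies. We have
$$v_2(\Delta) \le \beta(m) + 1 - \eta.$$
For odd $p$ this follows from Proposition \ref{quat}(ii). For $p = 2$
it follows from Lemma \ref{reduce} and \eqref{evenorder}, since
$\Delta \subseteq \Sp_{2m}(\Q_\ell)$. By Proposition
\ref{structure}(iii) and Theorem \ref{pi0},
$$v_2(\Phi_X) \le
\begin{cases}
b(g) - 2 & \text{if } m = 0,\\
\beta(m) - \eta + b(g-m) - 2 & \text{if } 0 < m < g,\\
\beta(g) - \eta & \text{if } m = g.
\end{cases}$$
The middle expression is at most $b(g)-2$ when $p$ is odd, and at
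most $\beta(g)-\eta$ when $p = 2$.
\end{proof}

\begin{rem}
The bound of \cite{GK} for number fields has exponent $b(g)-1$ at
$2$, exponent $c(g,r)$ at each Fermat prime $r$, and exponent
$s(2g,r)$ at the other primes. Assume that $p$ is odd and that $X$
has no supersingular elliptic curve as a geometric isogeny factor.
Then $m = 0$, and the proof above shows that $\#\Phi_X$ divides half
of that bound.
\end{rem}

\section{Sharpness}
\label{sharp}

Let $Y$ be an abelian variety over a finite field $k$ of
characteristic $p$, and let $D$ be its geometric endomorphism algebra.
Let $R$ be a finite Galois-stable group of geometric automorphisms of
$Y$. We view $R$ as an \'etale group scheme over $k$.

\begin{defn}
The group $R$ is {\em admissible} if there is an $R$-torsor
$\tilde U \to U$ over $k$, with $\tilde U$ geometrically irreducible
and with $U$ open in an affine space of positive dimension.
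\end{defn}

The Kummer and Artin--Schreier covers show that $\mu_n$ (for
$p \nmid n$) and $\Z/p\Z$ are admissible. Recall that a field that
is finitely generated and transcendental over some subfield is
Hilbertian (Theorem 13.4.2 of \cite{FJ}).

\begin{lem}
\label{twist}
Let $R$ be admissible, let $F$ be a Hilbertian field containing $k$,
and let $n \ge 1$. Let $z$ be the number of elements of $R$ that are
central in $D$.
\begin{enumerate}
\item[(i)] There is a twist $X$ of $Y^n$ over $F$ for which $[F_X:F]$
is divisible by $(\#R)^n\,n!/z$.
\item[(ii)] If in addition $k = \F_p$, $\eta = 0$, and $Y$ is
supersingular, then this degree is divisible by $2(\#R)^n\,n!/z$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $W = R \wr S_n$, acting on $Y^n$. The map
$\tilde U^n \to U^n/S_n$ is generically a $W$-torsor. By Lagrange
interpolation, a general set of $n$ points of affine $j$-space
corresponds to one monic polynomial of degree $n$ and $j-1$
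polynomials of degree less than $n$. So $U^n/S_n$ is rational, and
$W$ is admissible.

Let $k'$ be a finite extension of $k\F_{p^2}$ over which all
endomorphisms of $Y$ are defined, and put $F' = Fk'$. Extend scalars
to $F'$ in the total space of the $W$-torsor, and to $F$ in its base.
This gives a connected Galois cover with group $W \rtimes \Gal(F'/F)$.
Since $F$ is Hilbertian, there is a surjection
$$\Gal(F^s/F) \to W \rtimes \Gal(F'/F), \qquad
\tau \mapsto (w_\tau,\tau|_{F'}).$$
Let $X$ be the twist of $Y^n$ by the cocycle $(w_\tau)$. Its geometric
endomorphism algebra is $\M_n(D)$, on which $\tau$ acts by
$\alpha \mapsto w_\tau\,\tau(\alpha)\,w_\tau^{-1}$. So $\Gal(F_X/F)$
is generated by the original action of $\Gal(F'/F)$ and by the normal
subgroup $\bar W$ of conjugations by elements of $W$. The group
$\bar W$ has order $\#W/z$, which gives (i).

In (ii), the center of $D$ is $\Q$. Let $\pi$ be the Frobenius
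endomorphism of $Y^n$. Since $\eta = 0$, a generator of $\Gal(F'/F)$
acts as conjugation by $\pi^j$ with $j$ odd. The index of $\bar W$ in
$\Gal(F_X/F)$ is the least $i \ge 1$ with $\pi^{ij} \in \Q^\times W$.
Comparing degrees shows that $p^{ij}$ is a square, so $i$ is even.
\end{proof}

Let $N(F,g)$ be the least common multiple of the degrees $[F_X:F]$,
as $X$ runs over the $g$-dimensional abelian varieties over $F$.

\begin{thm}
\label{lower}
Let $F$ be a Hilbertian field of characteristic $p$.
\begin{enumerate}
\item[(i)] If $r$ is $2$, a Fermat prime, or a prime not dividing
$p-1$, then $v_r(N(F,g)) = a_r$.
\item[(ii)] For every other prime $r$ we have
$a_r - 1 \le v_r(N(F,g)) \le a_r$. The upper value is attained
whenever $F$ contains a certain finite field, which depends only on
$p$ and $r$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{upper}, only the lower bounds need proof. The
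endomorphism field of a product contains those of the factors, so it
is enough to give examples of dimension at most $g$.

First let $r$ be odd. We may assume that
$n = \lfloor 2g/(r-1) \rfloor$ is positive. Let $Y$ have dimension
$(r-1)/2$, and let $R$ be admissible of order $r$. Lemma
\ref{twist}(i) then gives the exponent $n + v_r(n!) = s(2g,r)$ if $R$
is not central in $D$, and at least $s(2g,r)-1$ in any case.

If $r \ne p$, let $Y$ be the Jacobian of $y^2 + y = x^r$ over $\F_p$,
with $R = \mu_r$ acting on $x$. Conjugation by Frobenius raises the
elements of $R$ to the $p$-th power. So $R$ is not central unless
$p \equiv 1 \pmod r$.

If $r = p$, let $Y$ be the Jacobian of $y^2 = x^p - x$ over $\F_p$,
and let $R$ be generated by $x \mapsto x+1$. The automorphism
$(x,y) \mapsto (-x,\sqrt{-1}\,y)$ inverts $R$, so $R$ is not central.

These examples prove (i) for odd $r$, and the first assertion of
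(ii). For the second, we reduce an example of \cite{GK}. As $r$ is not
a Fermat prime, $\Q(\zeta_r)$ has a proper subfield $K$ of odd index,
and $K$ is a CM field. Take an abelian variety $Y_0$ over a number
field with complex multiplication by the ring of integers
${\mathcal O}$ of $K$. Then $Y_0 \otimes_{\mathcal O} \Z[\zeta_r]$ has
dimension $(r-1)/2$. Its endomorphism algebra contains
$\End_K(\Q(\zeta_r))$, in which $\zeta_r$ is not central. It has
potentially good reduction everywhere (Theorem 6 of \cite{SerreTate}).
Let $Y$ be a reduction at a place above $p$, and let $R$ be generated
by $\zeta_r$. Since $p \equiv 1 \pmod r$, we have $R \cong \mu_r$, so
$R$ is admissible.

Now let $r = 2$. If $Y$ is supersingular over $\F_p$, and $R$ is
admissible and contains $-1$, then $z = 2$, and Lemma \ref{twist}
gives the exponent
\begin{equation}
\label{ssexp}
n\,v_2(R) + v_2(n!) - \eta.
\end{equation}

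For $p = 2$, let $Y$ be the curve $y^2 + y = x^3$, and let $R$ be its
automorphism group, which has order $24$. Consider the connected group
of substitutions
$$(x,y) \mapsto (u^2x + s^2,\ u^3y + su^2x + t).$$
It acts transitively on the space $U$ of equations
$y^2 + c_3y = x^3 + c_4x + c_6$ with $c_3 \ne 0$. The stabilizer of
$Y$ is the \'etale group $R$ (Appendix A of \cite{AEC}). So $R$ is
admissible, and \eqref{ssexp} with $n = g$ equals
$\beta(g) - \eta = a_2$.

For odd $p$, let $Y$ be the curve $y^2 = x^3 - x$, with $R = \mu_4$
and $n = g$. If $p \equiv 3 \pmod 4$, then $Y$ is supersingular, and
\eqref{ssexp} equals $b(g) - \eta = a_2$. If $p \equiv 1 \pmod 4$,
then Lemma \ref{twist}(i) gives the exponent $b(g)-2$. This equals
$a_2$ except in two cases, both with $\eta = 0$.

The first case is $g = 1$, where $a_2 = 1$. Here take $Y = E$,
$R = \mu_2$, and $n = 1$.

The second case is $g = 2$ and $p \equiv 5 \pmod 8$, where $a_2 = 4$.
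Let $Y$ be the Jacobian of $y^2 = x^5 - x$ over $\F_p$. Every exponent
occurring in $(x^5-x)^{(p-1)/2}$ is congruent to $2$ modulo $4$, while
none of the numbers $ip-j$ with $i,j \in \{1,2\}$ is. So the
Cartier--Manin matrix vanishes, and the surface $Y$ is supersingular.
Let $R$ be generated by
$$(x,y) \mapsto (\zeta_8^2x,\ \zeta_8y) \quad \text{and} \quad
(x,y) \mapsto (-1/x,\ y/x^3).$$
This group is Galois-stable. It is an extension of a dihedral group of
order $8$ by $\{\pm 1\}$, and it acts faithfully on the plane
${\mathbf A}^2$ of regular differentials. The quotient
${\mathbf A}^2/R$ is generically a torsor under
$\Gm/\{\pm 1\} \cong \Gm$ over ${\mathbf P}^1/R \cong {\mathbf P}^1$,
so it is rational over $\F_p$. Thus $R$ is admissible, and
\eqref{ssexp} with $n = 1$ equals $4$.
\end{proof}

\begin{cor}
\label{maincor}
Fix $p$ and $g$.
\begin{enumerate}
\item[(i)] The least common multiple of the degrees $[F_X:F]$, over
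all fields $F$ of characteristic $p$ and all $g$-dimensional abelian
varieties $X$ over $F$, is $N_0(g,p)$.
\item[(ii)] The least common multiple of the orders $\#\Phi_X$, over
all such pairs with $F$ finitely generated, is also $N_0(g,p)$.
\item[(iii)] In (i) and (ii) it is enough to let $F$ run over the
fields $\F_{p^j}(t)$. If $p \le 19$, the field $\F_p(t)$ alone is
enough.
\item[(iv)] $N(\bar\F_p(t),g) = N_1(g,p)$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems \ref{upper} and \ref{lower} with Proposition
\ref{basic}(i). The exponents $a_r$ for odd $r$ do not depend on
$\eta$. For $p \le 19$, every odd prime divisor of $p-1$ is a Fermat
prime.
\end{proof}

\begin{rem}
The table gives some values of $N_0(g,p)$. The last row is the bound
of \cite{GK}.
$$\begin{array}{c|rrr}
 & g=1 & g=2 & g=3 \\ \hline
p=2 & 24 & 5760 & 2903040 \\
p=3 & 12 & 1440 & 362880 \\
p=5 & 6 & 720 & 90720 \\
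p=7 & 4 & 480 & 120960 \\
p=11 & 12 & 288 & 72576 \\
p=13 & 2 & 240 & 30240 \\
p=241 & 2 & 24 & 6048 \\ \hline
\text{number fields} & 2 & 48 & 12096
\end{array}$$
\end{rem}

\begin{rem}
For one fixed field such as $\F_{47}(t)$, we have not decided which of
the two values in Theorem \ref{lower}(ii) occurs. Corollary
\ref{maincor} does not depend on this.
\end{rem}

\end{document}
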